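\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\nL}{n^*_{\mathsf L}}
\newcommand{\nN}{n^*_{\mathsf N}}

\title{Sample complexity of population recovery: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In population recovery one observes random binary strings whose bits have been
erased, or flipped, with probability $\epsilon$, and estimates the probability
of a given string to accuracy $\delta$. Polyanskiy, Suresh and Wu showed that
under erasures the sample complexity is
$\tilde\Theta(\delta^{-2\max\{\epsilon/(1-\epsilon),1\}})$. We give a short,
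self-contained proof of their theorem that involves no linear program. The
estimator is read off from one residue computation. The two hypotheses of the
lower bound come from one coefficient of a Laurent polynomial, and they need
dimension only polylogarithmic in $1/\delta$, rather than polynomial. We also
give a short proof of the companion theorem for bit flips.
\end{abstract}

\section{Introduction}

\subsection{Formulation}

Let $X$ be drawn from an unknown distribution $P$ on $\{0,1\}^d$. A sample $Y$
is produced by corrupting the bits of $X$ independently, in one of two ways:
\begin{itemize}
\item \textbf{Lossy population recovery}: each bit is replaced by ``?'' with
probability $\epsilon$.
\item \textbf{Noisy population recovery}: each bit is flipped with probability
$\epsilon$.
\end{itemize}
Estimating $P$ in the sup norm reduces to estimating the mass $P_0$ of the zero
string \cite{DRWY12}. Following \cite{PSW17}, for $0<\delta<1$ and estimators
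based on $n$ independent samples, define
\[
R^*(n,d)=\inf_{\hat P_0}\sup_P\E_P(\hat P_0-P_0)^2,\qquad
n^*(\delta,d)=\min\{n\ge1: R^*(n,d)\le\delta^2\}.
\]
A subscript $\mathsf L$ or $\mathsf N$ indicates the model. Note that $n^*$ is
nondecreasing in $d$, since the statistician can append zeros to $X$ and
simulate their corruption.

\subsection{Prior work}

The problem originates in \cite{DRWY12,WY12}. Moitra and Saks \cite{MS13} solved
the lossy version in polynomial time for every $\epsilon<1$, and Polyanskiy,
Suresh and Wu \cite{PSW17} found the optimal exponent. Their upper bound
dualizes a linear program and bounds the dual by Hadamard's three-lines theorem.
Their lower bound has several stages. It dilates a singular inner function to
control its Wiener norm, uses the Taylor coefficients to perturb a geometric law
for the Hamming weight, and truncates the resulting priors. It then enlarges the
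dimension until the number of observed zeros becomes uninformative, which takes
two more lemmas on the Hellinger distance.

De, O'Donnell and Servedio \cite{DOS17} found the three-lines argument
independently. Their lossy lower bound holds in logarithmic dimension, but gives
the exponent only up to a constant factor. For the noisy model, both papers
invoke a theorem of Borwein and Erd\'elyi \cite{BE97}. Polyanskiy and Wu
\cite{PW19} later recovered the lossy rate from a general duality theorem for
the $\chi^2$-divergence, referring to \cite{PSW17} for the role of the zeros.

\subsection{Main results}

Throughout, $p=1-\epsilon$ and $r=\epsilon/p$, so that $1/p=r+1$.

\begin{theorem}[Lossy population recovery]\label{thm:lossy}
If $\epsilon\le1/2$, then for all $d\ge1$,
\[
\frac1{396\,\delta^2}\le\nL(\delta,d)\le\frac1{\delta^2}.
\]
If $1/2<\epsilon<1$, then, with $\delta_1=\delta/p$,
\[
e^{-11}\Big(e^2\delta_1\log\frac1{\delta_1}\Big)^{-2r}
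\le\nL(\delta,d)\le\delta^{-2r}.
\]
Here the upper bound holds for all $d\ge1$, and the lower bound holds when
$\delta_1\le e^{-1}$ and $d\ge p^{-2}\log^2(1/\delta_1)$.
\end{theorem}

This contains Theorem~1 of \cite{PSW17}. The condition there is
$d\ge64p^{-1}\delta_1^{-2r}$, which implies ours because
$\delta_1^{-2r}\ge2r^2\log^2(1/\delta_1)$ and $2r^2\ge1/p$.

\begin{theorem}[Noisy population recovery]\label{thm:noisy}
Let $\epsilon\notin\{0,\frac12,1\}$,
$\mu=\frac{\epsilon(1-\epsilon)}{(1-2\epsilon)^2}$ and
$M=(d\mu\log^2\frac1\delta)^{1/3}$. For all $d\ge1$,
\[
e^{-7}\exp\Big(\tfrac1{80}\min\{(1-2\epsilon)^2d,\,M\}\Big)
\le\nN(\delta,d)\le\delta^{-2}e^{6M},
\]
where the lower bound assumes $\delta<1/3$.
\end{theorem}

\begin{remark}[Prefactors]
Theorem~2 of \cite{PSW17} is stated without the factors $e^{-7}$ and
$\delta^{-2}$. They can be absorbed into the exponents when $\nN\ge2$ and when
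$d\mu\ge\log\frac1\delta$, respectively, but not in general. Indeed, fix $d=1$
and let $\epsilon\to0$, so that $M\to0$. Order $\delta^{-2}$ samples are still
needed, by \eqref{eq:par} below. And $\nN(0.3,1)=1$ for small $\epsilon$,
because the risk of $\frac34-\frac12Y$ tends to $\frac1{16}$.
\end{remark}

\subsection{Technical contributions}

The main simplification is in the lossy lower bound. We work on the cube itself,
with a signed mixture $D$ of iid bit strings. The marginals of $D$ have the same
form as $D$, so a single Cauchy estimate controls it before and after erasure.
In terms of a parameter $\lambda$ proportional to $1/d$, we get
$\|D\|_1\le e^{-\lambda}$ and $D(0)\approx e^{-2\lambda}$. Erasure in effect
replaces $d$ by $pd$, so the output has size about $e^{-\lambda/p}$. After
normalization, the hypotheses differ by about $e^{-\lambda}$ at zero and their
samples are at distance about $e^{-r\lambda}$. This is the exponent in
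Theorem~\ref{thm:lossy}. The estimate applies to the whole observed string, so
there is no truncation and no separate treatment of the zeros.

For the upper bounds we keep the conformal map of \cite{PSW17,DOS17}, but replace
the three-lines inequality by the Poisson formula behind it. Being an identity,
it produces the estimator directly. This removes duality from both theorems, and
the Borwein--Erd\'elyi theorem from the second.

Several ingredients are borrowed. Damping part of a boundary integral by an
exponential factor is Carleman's device \cite{Aiz93}, and its combination with
harmonic measure is known in optimal recovery \cite{Ako19}. Unbiased estimation
of a generating function at complex points appears in trace reconstruction
\cite{DOS16,NP16}. The mixing density of $D$ is a Chebyshev polynomial times the
arcsine density; orthogonal polynomials are used in a related way for marginals
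of symmetric distributions in \cite{BMTW19,Wil21}. The noisy lower bound uses
the standard method of moment matching at Chebyshev nodes, as in \cite{WY19}.

\subsection{Notations}

We write $|x|$ for the number of ones in a string, $[z^m]F$ for the coefficient
of $z^m$ in $F$, and set $0^0=1$. The channel acts linearly on signed measures
on $\{0,1\}^d$, and $\Phi$ denotes this action. For a signed measure $\Delta$
and a distribution $Q$, let
\[
\chi^2(\Delta,Q)=\sum_y\frac{(\Phi\Delta(y))^2}{\Phi Q(y)}\qquad(0/0=0).
\]

\section{Estimation by the Poisson formula and Le Cam's method}

This section contains one tool for each direction, both valid in either model.
We begin with the classical Poisson formula for a strip (see, e.g.,
\cite{Wid61}).

\begin{lemma}\label{lem:strip}
For $0<a\le1$ there is a complex random variable $S$ with $\Re S\sim\Bern(a)$
such that $\E F(S)=F(a)$ for every $F$ that is holomorphic and bounded on the
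closed strip $0\le\Re s\le1$.
\end{lemma}

\begin{proof}
For $a=1$ take $S=1$. Otherwise, the function
$\pi\sin\pi a/(\cos\pi a-\cos\pi s)$ decays exponentially in the strip, and its
only pole there is at $a$, with residue $1$. For holomorphic $F$ of at most
linear growth, the residue theorem gives
\[
F(a)=\frac{\sin\pi a}2\int_{-\infty}^\infty
\Big(\frac{F(it)}{\cosh\pi t-\cos\pi a}
+\frac{F(1+it)}{\cosh\pi t+\cos\pi a}\Big)dt .
\]
Both weights are positive. Taking $F=1$ shows that they define the law of a
random variable $S$, and taking $F(s)=s$ gives $\E\Re S=a$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $0<a\le1\le V$ and $w(s)=\frac{s-a}{s+a}$. Suppose that on the line
$\Re s=1$ there are statistics $G_s(Y)$, continuous in $s$, with
\[
\E[G_s(Y)\mid X]=w(s)^{|X|},\qquad \E[|G_s(Y)|^2\mid X]\le V.
\]
Then $n^*(\delta,d)\le V\delta^{-2/a}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:strip} to $F(s)=\delta^{1-s/a}\,\E_P[w(s)^{|X|}]$. We have
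$F(a)=P_0$, and $|F|\le\delta$ on the line $\Re s=0$, where $|w|=1$. Hence the
function
\[
g(y)=\Re\E_S\big[\delta^{1-S/a}G_S(y)\,;\ \Re S=1\big]
\]
satisfies $|\E g(Y)-P_0|\le(1-a)\delta$. By Cauchy--Schwarz,
$\E g(Y)^2\le a^2\delta^2\cdot V\delta^{-2/a}$. Take
$n=\lfloor V\delta^{-2/a}\rfloor$ samples and let
$\hat P_0=\frac1{n+1}\sum_{i=1}^ng(Y^{(i)})$. Then
\[
\E(\hat P_0-\E g)^2=\frac{n\operatorname{var}(g)+(\E g)^2}{(n+1)^2}
\le\frac{\E g^2}{n+1}\le a^2\delta^2 .
\]
So the root mean squared error is at most $a\delta+(1-a)\delta=\delta$.
\end{proof}

Next is Le Cam's two-point method \cite{LeC86}, written in terms of the
difference of the two hypotheses.

\begin{lemma}\label{lem:lecam}
Let $\Delta:\{0,1\}^d\to\mathbb R$ have sum zero and $\Delta(0)\ge2.1\delta$.
Let $Q$ be any distribution and $\chi^2=\chi^2(\Delta,Q)$.
\begin{enumerate}
\item[(a)] If $\|\Delta\|_1\le3/2$, then $n^*(\delta,d)\ge1/(11\chi^2)$.
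\item[(b)] If $\|\Delta\|_1\le2$, then $n^*(\delta,d)\ge1/(11\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distributions $P^\pm=\max(\pm\Delta,0)+(1-\frac12\|\Delta\|_1)Q$ differ by
$\Delta$. Let $H^2=\sum(\sqrt{\Phi P^+}-\sqrt{\Phi P^-})^2$. Any estimator
satisfies $\Delta(0)\le|\hat P_0-P_0^+|+|\hat P_0-P_0^-|$. Sum this against the
geometric mean of the two laws of the $n$ samples and apply Cauchy--Schwarz:
\[
\Delta(0)\,(1-H^2/2)^n\le2\sqrt{R^*(n,d)}.
\]
For $n=n^*$ this gives $1-nH^2/2\le20/21$, so $n^*\ge1/(11H^2)$. In case (a),
$P^\pm\ge Q/4$, so $H^2\le\chi^2$. In case (b), use
$H^2\le\|\Phi\Delta\|_1\le\chi$.
\end{proof}

As a first application, let $\Delta$ equal $3\delta$ at zero, $-3\delta$ at one
other string and $0$ elsewhere, and let $Q$ be uniform on these two strings. Then
$|\Delta|=6\delta Q$, so $\chi\le6\delta$. Part (a) for $\delta\le1/4$, and
$n^*\ge1$ otherwise, give in both models
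\begin{equation}\label{eq:par}
n^*(\delta,d)\ge\frac1{396\,\delta^2}.
\end{equation}

\section{Lossy population recovery}

We now prove Theorem~\ref{thm:lossy}. The lower bound for $\epsilon\le1/2$ is
\eqref{eq:par}.

\subsection{Upper bound}

Let $a=\min\{1,1/r\}$ and
\[
G_s(Y)=z(s)^{|Y|},\qquad z(s)=\frac{w(s)-\epsilon}p=\frac{s-a-2ar}{s+a}.
\]
Given $X$, the count $|Y|$ is $\mathrm{Bin}(|X|,p)$, so
$\E[G_s\mid X]=(\epsilon+pz(s))^{|X|}=w(s)^{|X|}$. Since $ar\le1$, we have
$|1-a-2ar|\le1+a$, which means that $|z(s)|\le1$ on $\Re s=1$.
Proposition~\ref{prop:upper} with $V=1$ gives
$\nL(\delta,d)\le\delta^{-2\max\{1,r\}}$. \qed

\begin{remark}
For $\epsilon\le1/2$, a sample with $k$ ones receives the weight $g=(-r)^k$ of
the unbiased estimator in \cite{DRWY12}. For $\epsilon>1/2$ we have
$z(1+it)=-e^{-2i\arctan\epsilon t}$, so in every dimension the weight is
\[
g=(-1)^k\delta^{1-r}\int_0^\infty
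\frac{\sin(\pi/r)\,\cos\big(rt\log\frac1\delta-2k\arctan\epsilon t\big)}
{\cosh\pi t+\cos(\pi/r)}\,dt .
\]
\end{remark}

\subsection{Lower bound}

Consider a coin with the complex ``probabilities''
\[
b_0(z)=\frac{(1+z)^2}{4z},\qquad b_1(z)=-\frac{(1-z)^2}{4z}.
\]
They satisfy $b_0+b_1=1$. By the parallelogram law, $|b_0|+|b_1|=\cosh u$ on the
circle $|z|=e^u$. Define a real function on $\{0,1\}^d$ by
\[
D(x)=[z^m]\prod_{i=1}^db_{x_i}(z).
\]

\begin{prop}\label{prop:D}
Let $1\le m\le d/2$ be an integer and $\lambda=m^2/(2d)$. Then $D$ has sum zero,
and for some distribution $Q$,
\[
\|D\|_1\le e^{-\lambda},\qquad
\chi^2(D,Q)\le\exp\Big(-\frac{2\lambda}p+\frac{4\lambda^2}{3p^3d}\Big),\qquad
D(0)\ge\frac1{2\sqrt d}\exp\Big(-2\lambda-\frac{4\lambda^2}d\Big).
\]
\end{prop}

\begin{proof}
Since $b_0+b_1=1$, the marginal of $D$ on a set $I$ of coordinates is
$D_I(x)=[z^m]\prod_{i\in I}b_{x_i}(z)$. Taking $I=\emptyset$ shows that $D$ has
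sum zero.

Draw $Z$ uniformly from the circle $|z|=e^u$, and then draw $d$ iid bits with
probabilities $|b_0(Z)|/\cosh u$ and $|b_1(Z)|/\cosh u$. Call the law of these
bits $Q^u$. Cauchy's formula $[z^m]F=\E[Z^{-m}F(Z)]$ gives the pointwise bound
\begin{equation}\label{eq:key}
|D_I|\le e^{-mu}(\cosh u)^{|I|}\,Q^u_I .
\end{equation}
With $|I|=d$ and $u=m/d$, this yields
$\|D\|_1\le e^{-mu+du^2/2}=e^{-\lambda}$.

If $I$ is the set of unerased coordinates of $y$, then
$\Phi D(y)=p^{|I|}\epsilon^{d-|I|}D_I(y_I)$, and likewise for $Q^u$. So
\eqref{eq:key} also yields
\[
\chi^2(D,Q^u)\le e^{-2mu}\sum_Ip^{|I|}\epsilon^{d-|I|}(\cosh u)^{2|I|}
=e^{-2mu}(1+p\sinh^2u)^d .
\]
This time choose $\sinh u=v$, where $v=m/(pd)$. Then $u\ge v-v^3/6$, and the
right side is at most $\exp(-2mv+mv^3/3+pdv^2)$. This is the second claim.

Finally, $D(0)=4^{-d}\binom{2d}{d+m}$, and
$4^{-d}\binom{2d}d\ge1/(2\sqrt d)$. Put $t_i=\frac{2i-1}{2d+1}$ and use
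$\log\frac{1+t}{1-t}\le2t(1+t^2)$ for $0\le t\le\frac12$:
\[
\log\frac{\binom{2d}d}{\binom{2d}{d+m}}=\sum_{i=1}^m\log\frac{1+t_i}{1-t_i}
\le\frac{m^2}d\Big(1+\frac{m^2}{d^2}\Big)=2\lambda+\frac{4\lambda^2}d.\qedhere
\]
\end{proof}

It remains to choose $d$ and $m$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lossy} for $\epsilon>1/2$]
Let $L=\log(1/\delta_1)\ge1$ and $\ell=L-\log L-2$, so that
$e^{-\ell}=e^2\delta_1L$. By monotonicity in $d$, it suffices to show
$\nL(\delta,d)\ge e^{2r\ell-11}$ for $d=\lfloor(L/p)^2\rfloor$. If $\ell\le2p$,
then $2r\ell\le4$ and there is nothing to prove. Otherwise set
\[
t=\ell+\tfrac23-2p\in[\tfrac23,L-1],\qquad m=\lfloor\sqrt{2dt}\rfloor .
\]
Since $p^2d\ge L^2-1\ge t^2+2t$, we have $\sqrt{2dt}\le pd$ and $t^2\le p^2d$.
Therefore
\[
1\le m\le d/2,\qquad t-p\le\lambda\le t,\qquad \lambda^2/d\le p^2\le p/2 .
\]
By Proposition~\ref{prop:D}, $\Delta=\frac32e^\lambda D$ has sum zero,
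$\|\Delta\|_1\le\frac32$, and
\begin{align*}
\Delta(0)&\ge\frac{3p}{4L}\,e^{-t-2p}=\frac34e^{4/3}\delta>2.1\delta,\\
\chi^2(\Delta,Q)&\le\frac94\exp\Big(-2r\lambda+\frac43(r+1)\Big)
\le\frac94\,e^{22/3-2r\ell}.
\end{align*}
The last step uses $\lambda\ge\ell+\frac23-3p$ and $rp\le1$. As
$11\cdot\frac94e^{22/3}<e^{11}$, Lemma~\ref{lem:lecam}(a) completes the proof.
\end{proof}

\section{Noisy population recovery}

This section proves Theorem~\ref{thm:noisy}. Here $L=\log\frac1\delta$, so that
$d\mu=M^3/L^2$.

\subsection{Upper bound}

Given $X$, the variables $\xi_i=(Y_i-\epsilon)/(1-2\epsilon)$ are independent,
with mean $X_i$ and variance $\mu$. So $G_s=\prod_i(1+(w(s)-1)\xi_i)$ has
conditional mean $w(s)^{|X|}$. On $\Re s=1$ we have $|w|\le1$ and $|1-w|\le2a$,
whence
\[
\E[|G_s|^2\mid X]=\prod_i\big(|w|^{2X_i}+\mu|1-w|^2\big)\le e^{4d\mu a^2}.
\]
Take $1/a=1+M/L$, so that $d\mu a^2\le M$. Proposition~\ref{prop:upper} gives
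$\nN\le e^{4M}\delta^{-2/a}=\delta^{-2}e^{6M}$. \qed

\subsection{Lower bound}

Let $m=\lfloor\frac1{20}\min\{(1-2\epsilon)^2d,M\}\rfloor$. It suffices to show
$\nN\ge e^{m/4}/396$. For $m<L$ this follows from \eqref{eq:par}, so assume
$m\ge L$. We again use a signed mixture of iid strings.

Let $x_j=\cos(j\pi/m)$ for $0\le j\le m$, and $x_*=\cosh(L/m)$. Lagrange
interpolation gives $f(x_*)=\sum_jc_jf(x_j)$ for all polynomials $f$ of degree
at most $m$, where $c_j=\prod_{k\ne j}\frac{x_*-x_k}{x_j-x_k}$ has sign
$(-1)^j$. Taking for $f$ the Chebyshev polynomial $T_m$ shows that
$\sum_j|c_j|=\cosh L$. Rescale the nodes to
\[
\theta_j=\frac{4L}d\cdot\frac{x_*-x_j}{x_*-1}\in\Big[\frac{4L}d,\,\eta\Big],
\qquad \eta=\frac{4L}d\coth^2\frac L{2m}\le\frac{36m^2}{Ld},
\]
where we used $\coth u\le1+1/u$. From $(20m)^4\le(1-2\epsilon)^2dM^3\le(Ld)^2$
we get $\eta<1$. From $20m\le M$ we get
$ed\eta^2/\mu\le36^2e\,m^4/M^3\le m/2$.

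Let $\nu$ be the signed measure with mass $1$ at $0$ and mass $-c_j$ at each
$\theta_j$, multiplied by $2/(1+\cosh L)$. Then $\|\nu\|_1=2$, and $\nu$
annihilates polynomials of degree at most $m$. So
$\Delta=\int\Bern(\theta)^{\otimes d}\,d\nu(\theta)$ has sum zero and
$\|\Delta\|_1\le2$. Since $(1-\theta_j)^d\le\delta^4$ and $\delta<1/3$,
\[
\Delta(0)\ge\frac{2(1-\delta^4\cosh L)}{1+\cosh L}
\ge\frac{4\delta(1-\delta^3)}{(1+\delta)^2}\ge\frac{13}6\,\delta>2.1\delta .
\]
Let $Q$ be the point mass at zero. The channel sends $\Bern(\theta)$ to
$\Bern(\epsilon+(1-2\epsilon)\theta)$, so
\begin{align*}
\chi^2(\Delta,Q)
&=\iint\Big(1+\frac{\theta\theta'}\mu\Big)^d\,d\nu(\theta)\,d\nu(\theta')
\le4\sum_{k>m}\binom dk\Big(\frac{\eta^2}\mu\Big)^k\\
&\le4e^{-m}\Big(1+\frac{e\eta^2}\mu\Big)^d\le4e^{-m/2}.
\end{align*}
Lemma~\ref{lem:lecam}(b) now gives $\nN\ge e^{m/4}/22$. \qed

\end{document}
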